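\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dist}{\operatorname{dist}}

\title[Affine restriction and curves of bounded order]{Affine Fourier Restriction fails\\ for Curves of Bounded Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, in every dimension $d\geq 2$, a bound on the number of intersections of a curve with hyperplanes does not imply the Fourier restriction estimate for affine arclength. Among polynomial curves of degree $n$ in the unit cube that meet each hyperplane a bounded number of times, the affine length can reach $n^{\frac{d-1}{d+1}-\varepsilon}$, and the exponent $\frac{d-1}{d+1}$ is optimal.
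\end{abstract}

\maketitle

\section{Introduction}

Let $\gamma\colon[0,1]\to\R^d$ be a curve, with $d\geq2$, and put $N=d(d+1)/2$. The \emph{affine arclength} and the \emph{affine length} of $\gamma$ are
\[
d\mu_\gamma=\big|\det(\gamma',\dots,\gamma^{(d)})\big|^{1/N}dt,
\qquad L(\gamma)=\int_0^1d\mu_\gamma .
\]
For $1\le p,q<\infty$, let $R_{p,q}(\gamma)\in[0,\infty]$ be the best constant in the inequality
\begin{equation}\label{eq:restriction}
\Big(\int_0^1|\widehat f(\gamma(t))|^q\,d\mu_\gamma(t)\Big)^{1/q}\leq R_{p,q}(\gamma)\,\|f\|_{L^p(\R^d)}
\end{equation}
for Schwartz functions $f$. This constant does not depend on the parametrization. Replacing $\gamma$ by $A\gamma+b$ multiplies it by $|\det A|^{1/(Nq)-1/p'}$, so it is an affine invariant when $p'=Nq$. In 1974, Sj\"olin~\cite{Sj} proved that for $d=2$, $p'=3q$ and $p<4/3$, it is bounded uniformly over all convex $C^2$ curves. He also showed that smoothness alone is not enough, by means of the graphs of the functions $e^{-1/t}\sin(t^{-k})$.

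The problem is then to find a measure of the oscillation of $\gamma$ which controls $R_{p,q}(\gamma)$. The relevant exponents are $p'=Nq>N+1$, the range obtained by Drury~\cite{Dr} for nondegenerate curves. The study of degenerate curves in higher dimension was taken up by Drury and Marshall~\cite{DM}. Bak, Oberlin and Seeger~\cite{BOS} proved a uniform bound for the monomial curves $(t^{\alpha_1},\dots,t^{\alpha_d})$. For polynomial curves, a bound depending only on $d$, $p$ and the degree was proved by Dendrinos and Wright~\cite{DW} in part of the range, and by Stovall~\cite{St} in the whole range. We refer to~\cite{Ob,Gr} for the related question of comparing the affine measure of a convex set with its volume.

These classes have a feature in common. The \emph{order} of $\gamma$ is the supremum, over all affine hyperplanes $H$, of the number of $t$ with $\gamma(t)\in H$. A strictly convex plane arc has order $2$. A nondegenerate monomial curve has order $d$, by Descartes' rule of signs. A polynomial curve of degree $n$ that lies in no hyperplane has order at most $n$. Sj\"olin's examples, on the other hand, have infinite order. Moreover, the order is an affine invariant, and it bounds the Euclidean length of a curve in the unit cube. This leads to the following question:
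\begin{center}
\emph{Is $R_{p,q}(\gamma)$ bounded in terms of $d$, $p$ and the order of $\gamma$?}
\end{center}
A positive answer would contain all the uniform bounds above. To our knowledge the answer was not known, even in the plane.

We prove that it is negative in every dimension and for all exponents. Testing~\eqref{eq:restriction} on a fixed $f$ with $\widehat f=1$ on $[0,1]^d$ gives
\begin{equation}\label{eq:knapp}
R_{p,q}(\gamma)\geq c_{d,p}\,L(\gamma)^{1/q}\qquad\text{if }\gamma([0,1])\subset[0,1]^d,
\end{equation}
so it suffices to find curves of bounded order and large affine length. Let $\Lambda_d(m,n)$ be the supremum of $L(\gamma)$ over the polynomial curves $\gamma\colon[0,1]\to[0,1]^d$ of degree at most $n$ and order at most $m$. Our main result, Theorem~\ref{thm:poly}, states that for each $\varepsilon>0$ there is $m=m(d,\varepsilon)$ such that, for all large $n$,
\begin{equation}\label{eq:main}
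n^{\frac{d-1}{d+1}-\varepsilon}\ \leq\ \Lambda_d(m,n)\ \leq\ C_d\,m^{\frac2{d+1}}\,n^{\frac{d-1}{d+1}} .
\end{equation}
Hence the constant in Stovall's theorem grows at least like a power of the degree, even when the order is fixed. In Theorem~\ref{thm:smooth} we deduce that there is a single embedded $C^\infty$ arc of finite order for which every affine invariant estimate~\eqref{eq:restriction} fails.

We also show that bounding the intersections with hypersurfaces of higher degree does not control the affine length. Theorem~\ref{thm:bezout} gives a $C^1$ curve of infinite affine length that meets each algebraic hypersurface in a number of points bounded in terms of its degree. In the plane it is easy to describe.

\begin{example}\label{ex:intro}
Let $E\subset[0,1]$ be the set of numbers having an expansion in base $13$ with even digits only. Let $\beta=\sqrt5-2$ and
\[
\varphi(t)=\int_0^t\dist(s,E)^\beta\,ds .
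\]
Over a gap of $E$ of length $\ell$, the graph of $\varphi$ has affine length $c\,\ell^{(2+\beta)/3}\geq c\,\ell^{3/4}$. There are $6\cdot7^{k-1}$ gaps of length $13^{-k}$, and $13^{3/4}<7$, so the total affine length is infinite. On the other hand, $|\varphi(s)-\varphi(t)|$ is comparable to $|s-t|^{1+\beta}$ whenever $t\in E$. Seen from any point of $E$, the graph thus resembles a monomial curve with an irrational exponent. We will see that this suffices to bound its intersections with algebraic curves.
\end{example}

Functions that are critical on a large Cantor set are familiar from counterexamples to Sard's theorem, starting with Whitney's~\cite{Wh}. To count zeros we use the classical Newton polygon observation that a sum can vanish only where two of its terms are comparable. In Section~\ref{sec:descartes} we apply this observation at every base point and obtain a global bound. Section~\ref{sec:poly} contains the proof of~\eqref{eq:main}. We close with a consequence for lattice points on curves of finite order.

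\section{A Descartes-type bound for curves with a gauge}\label{sec:descartes}

We write $X\lesssim Y$ if $X\leq CY$ for a constant $C$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. The parameters on which the constants may depend are specified in each proof.

\begin{definition}\label{def:gauge}
Let $0<c\leq1$. A \emph{gauge} with constant $c$ is a $1$-Lipschitz function $\delta\colon[0,1]\to[0,\infty)$ such that $\max_I\delta\geq c\,|I|$ for every closed interval $I\subset[0,1]$. The \emph{Whitney interval} at $t$ is
\[
W(t)=\{s\in[0,1]\,:\,|s-t|\leq\delta(t)/2\}.
\]
\end{definition}

On $W(t)$ we have $\delta(t)/2\leq\delta\leq3\delta(t)/2$. If $\delta(t)=0$, then $W(t)$ is a point. We use the convention $\delta^0=1$.

\begin{example}\label{ex:cantor}
Let $K\geq2$ be an integer and $B=2K-1$. Divide $[0,1]$ into $B$ equal closed intervals, keep the first, the third, \dots, the $B$th, and iterate. After $k$ steps we have $K^k$ \emph{intervals of generation $k$}, each of length $B^{-k}$. Let $E$ be the resulting Cantor set. It has measure zero, and it has $(K-1)K^{k-1}$ gaps of length $B^{-k}$ for each $k\geq1$. Put
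\[
\sigma=\log K/\log B,
\]
and note that $\sigma\to1$ as $K\to\infty$.

The function $\dist(\cdot,E)$ is a gauge with constant $1/(4B^2)$. Indeed, given $I$, let $i$ be the least integer with $B^{-i}\leq|I|/2$. Then $I$ contains an interval $[aB^{-i},(a+1)B^{-i}]$ with $a\in\Z$. The interior of the second of its $B$ equal parts does not meet $E$. The midpoint of this part is therefore at distance at least $B^{-i-1}/2\geq|I|/(4B^2)$ from $E$.
\end{example}

We say that $\alpha=(\alpha_1,\dots,\alpha_d)\in[1,\infty)^d$ is \emph{$D$-nonresonant} if the numbers $\langle\alpha,a\rangle$ are pairwise distinct for $a\in\Z_{\geq0}^d$ with $|a|=a_1+\dots+a_d\leq D$. For $D=1$ this only means that the $\alpha_j$ are distinct. The following proposition is the main tool of the paper.

\begin{prop}\label{prop:cover}
Let $\delta$ be a gauge with constant $c$, let $\alpha$ be $D$-nonresonant, and let $\gamma\colon[0,1]\to\R^d$ be a $C^1$ curve such that
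\begin{equation}\label{eq:speed}
A^{-1}\delta^{\alpha_j-1}\leq\gamma_j'\leq A\,\delta^{\alpha_j-1},\qquad j=1,\dots,d .
\end{equation}
There is a number $M=M(d,D,\alpha,c,A)$ such that, for every nonzero real polynomial $P$ of degree at most $D$, the zero set of $P\circ\gamma$ is covered by $M$ Whitney intervals.
\end{prop}

We need an elementary lemma. By a \emph{dyadic class} we mean an interval $[2^i,2^{i+1})$ with $i\in\Z$.

\begin{lemma}\label{lem:scales}
Let $X\subset\R$ be finite. Assume that for each $t\in X$ the distances $|s-t|$, $s\in X\setminus\{t\}$, lie in at most $r$ dyadic classes. Then $\#X\leq4^r$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being clear. We may assume that $X$ has diameter $\ell>0$. Partition $X$ into four parts of diameter at most $\ell/4$. Every $t\in X$ is at distance at least $\ell/2$ from some point of $X$, and the dyadic class of this distance contains no number less than or equal to $\ell/4$. Hence each part satisfies the hypothesis with $r-1$ in place of $r$.
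\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
All constants depend only on $d,D,\alpha,c,A$. We first show that
\begin{equation}\label{eq:increments}
|\gamma_j(s)-\gamma_j(t)|\asymp|s-t|^{\alpha_j}\qquad\text{if }|s-t|\geq\delta(t)/4 .
\end{equation}
Let $I$ be the interval between $s$ and $t$. On $I$ we have $\delta\leq\delta(t)+|I|\leq5|I|$. Since $\delta$ is a gauge, we also have $\delta\geq c|I|/2$ on a subinterval of $I$ of length $c|I|/2$. Integrating~\eqref{eq:speed} over $I$ gives~\eqref{eq:increments}.

Let $Z$ be the zero set of $P\circ\gamma$. Fix $t\in[0,1]$ and expand
\[
P(\gamma(t)+y)=\sum_{|a|\leq D}c_a\,y^a .
\]
There are $T=\binom{D+d}{d}$ coefficients, not all zero. Let $s\in Z$ be such that $\rho=|s-t|$ is positive and at least $\delta(t)/4$, and take $y=\gamma(s)-\gamma(t)$. By~\eqref{eq:increments}, we have $|y^a|\asymp\rho^{\langle\alpha,a\rangle}$. Since the sum vanishes, it has at least two nonzero terms, and in absolute value the largest is at most $T-1$ times the second largest. So there are $a\neq b$ with $c_ac_b\neq0$ and
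\[
|c_a/c_b|\,\rho^{\langle\alpha,a-b\rangle}\asymp1 .
\]
As $\langle\alpha,a-b\rangle\neq0$, this confines $\log\rho$ to an interval of bounded length, determined by $t$, $a$ and $b$. There are fewer than $T^2$ pairs $(a,b)$. Hence all these distances $\rho$ lie in at most $r$ dyadic classes, where $r$ is independent of $t$ and $P$.

Call a finite set $X\subset Z$ \emph{separated} if $|s-t|\geq\max(\delta(s),\delta(t))/4$ for all distinct $s,t\in X$. By Lemma~\ref{lem:scales}, a separated set has at most $4^r$ elements. Choose one of maximal size. For each $s\in Z\setminus X$ there is then $t\in X$ with
\[
4|s-t|<\max(\delta(s),\delta(t))\leq\delta(t)+|s-t| ,
\]
which gives $s\in W(t)$. Thus we may take $M=4^r$.
\end{proof}

\subsection{A curve of infinite affine length}

Let $E$ be as in Example~\ref{ex:cantor}. For $1=\alpha_1<\alpha_2<\dots<\alpha_d$, define $\gamma^\alpha\colon[0,1]\to[0,1]^d$ by
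\begin{equation}\label{eq:cantorcurve}
\gamma^\alpha_j(t)=\int_0^t\dist(s,E)^{\alpha_j-1}\,ds .
\end{equation}
This is a $C^1$ curve with first coordinate $t$. It is real analytic outside the closed null set formed by $E$ and the midpoints of its gaps, so its affine arclength is defined.

\begin{lemma}\label{lem:cantorcurve}
If $\alpha$ is $D$-nonresonant, then the number of zeros of $P\circ\gamma^\alpha$ is bounded uniformly over all nonzero real polynomials $P$ of degree at most $D$.
\end{lemma}

\begin{proof}
We apply Proposition~\ref{prop:cover} with $\delta=\dist(\cdot,E)$. A Whitney interval is either a point or a subset of a gap. On each half of a gap we may use $u=\delta>0$ as a parameter, and then $\gamma_j^\alpha=b_j\pm u^{\alpha_j}/\alpha_j$ for some constants $b_j$. So $P\circ\gamma^\alpha$ is a nontrivial linear combination of the $T=\binom{D+d}d$ distinct powers $u^{\langle\alpha,a\rangle}$. By Descartes' rule for real exponents~\cite[Part~V, Chapter~1]{PS}, such a combination has at most $T-1$ positive zeros. The total number of zeros is therefore at most $2(T-1)M$.
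\end{proof}

\begin{thm}\label{thm:bezout}
For each $d\geq2$ there is an embedded $C^1$ curve $\gamma\colon[0,1]\to[0,1]^d$, real analytic outside a closed null set, with the following properties.
\begin{enumerate}
\item For every $D$ there is $m(D)<\infty$ such that $\gamma$ meets each real algebraic hypersurface of degree $D$ in at most $m(D)$ points.
\item $L(\gamma)=\infty$. In particular, $R_{p,q}(\gamma)=\infty$ for all $1\le p,q<\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
Choose $1=\alpha_1<\dots<\alpha_d$ linearly independent over $\Q$ and so close to $1$ that
\[
\kappa=\frac1N\Big(\frac{d(d-1)}2-\sum_{j=1}^d(\alpha_j-1)\Big)
\]
is positive. Note that $\kappa<1$. Choose $K$ with $\sigma\geq1-\kappa$, and let $\gamma=\gamma^\alpha$. Item (1) follows from Lemma~\ref{lem:cantorcurve}.

On each half of a gap, $|\det(\gamma',\dots,\gamma^{(d)})|$ is the Wronskian of the functions $u^{\alpha_j-1}$, which equals $u^{-N\kappa}\prod_{i<j}(\alpha_j-\alpha_i)$. A gap of length $\ell$ thus contributes $c_0\,\ell^{1-\kappa}$ to the affine length, with $c_0>0$ independent of the gap. Since $K\geq B^{1-\kappa}$, we get
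\[
L(\gamma)=c_0\sum_{k\geq1}(K-1)K^{k-1}B^{-k(1-\kappa)}=\infty .
\]
The last assertion follows from~\eqref{eq:knapp}.
\end{proof}

\section{Polynomial curves and the optimal exponent}\label{sec:poly}

Throughout this section we put
\[
\theta=\frac{d-1}{d+1}=\frac1N\cdot\frac{d(d-1)}2 .
\]
We stop the construction of $E$ after finitely many steps, and replace the powers of the distance function by powers of a single polynomial.

\subsection{Polynomials adapted to the Cantor set}

We will use Jackson's theorem in the following form (see~\cite[Chapter~4]{Ch}): if $F\in C^r[0,1]$ and $\nu>r\geq1$, there is a polynomial of degree at most $\nu$ within uniform distance $C_r\,\nu^{-r}\|F^{(r)}\|_\infty$ of $F$.

Fix $K\geq2$ and $0<\beta<1$. For $k\geq1$, let $h=B^{-k}$, let $E_k\subset E$ be the set of endpoints of the intervals of generation $k$, and put
\begin{equation}\label{eq:gaugek}
\delta(t)=h+\dist(t,E_k).
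\end{equation}
Then $h\leq\delta\leq1$. Since $\delta\geq\dist(\cdot,E)$, it is a gauge with constant $1/(4B^2)$.

\begin{lemma}\label{lem:w}
For all large $k$ there is a real polynomial $w$ of degree $\lesssim h^{-1-\beta}$ such that, on $[0,1]$,
\begin{equation}\label{eq:w}
w\asymp\delta^\beta,\qquad\delta|w'|+\delta^2|w''|\gtrsim\delta^\beta,\qquad|w'''|\lesssim\delta^{\beta-3},
\end{equation}
and such that, for every interval $[a,a+h]$ of generation $k$,
\begin{equation}\label{eq:slope}
w'\gtrsim h^{\beta-1}\qquad\text{on }[a+h/8,\,a+h/4].
\end{equation}
The constants do not depend on $k$.
\end{lemma}

\begin{proof}
Fix $\chi\in C^\infty[0,1]$ such that $\chi(u)=u^2$ near $0$, $\chi(1-u)=\chi(u)$, $\chi'>0$ on $(0,1/2)$, and $\chi''(1/2)<0$. If $a$ and $a+\ell$ are consecutive points of $E_k$, then $\ell\geq h$, and we set
\[
g(t)=h^2+\ell^2\chi\big((t-a)/\ell\big),\qquad a\leq t\leq a+\ell .
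\]
Near each $e\in E_k$ we have $g(t)=h^2+(t-e)^2$, so $g$ is smooth. Outside the part of $[a,a+\ell]$ where $g$ is given by such a quadratic formula, we have $\delta\asymp\ell$. Considering these two cases separately, we obtain
\[
g\asymp\delta^2,\qquad|g^{(i)}|\leq C_i\,\delta^{2-i}\quad(i\geq1),\qquad\delta^{-1}|g'|+|g''|\gtrsim1 .
\]
Let $v=g^{\beta/2}$. Then $v\asymp\delta^\beta$, and the chain rule gives $|v^{(i)}|\leq C_i'\,\delta^{\beta-i}$ for all $i$. From
\[
v'=\tfrac\beta2\,g^{\beta/2-1}g',\qquad
v''=\tfrac\beta2\,g^{\beta/2-1}\Big(g''+\big(\tfrac\beta2-1\big)\frac{(g')^2}g\Big)
\]
and $(g')^2/g\lesssim\delta^{-1}|g'|$, we get $\delta^{-1}|g'|+|g''|\lesssim\delta^{-\beta}(\delta|v'|+\delta^2|v''|)$. Thus $v$ satisfies~\eqref{eq:w}. It satisfies~\eqref{eq:slope} as well, because $g'\asymp\delta\asymp h$ on the intervals in question.

Now fix an integer $r\geq4/\beta$, and apply Jackson's theorem to $v'''$ with $\nu=\lceil h^{-1-\beta}\rceil$. The error is $\lesssim h^{(1+\beta)r}\,h^{-r-3}\leq h$. Integrating three times, with the initial data of $v$ at $0$, we obtain a polynomial $w$ of degree at most $\nu+3$ with
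\[
|w^{(i)}-v^{(i)}|\lesssim h\leq h^{1-\beta}\,\delta^{\beta-i},\qquad i=0,1,2,3 .
\]
As $h^{1-\beta}\to0$, the polynomial $w$ inherits~\eqref{eq:w} and~\eqref{eq:slope} for large $k$.
\end{proof}

\subsection{Statement and proof of Theorem~\ref{thm:poly}}

\begin{thm}\label{thm:poly}
Let $d\geq2$.
\begin{enumerate}
\item For all $m,n\geq1$ we have $\Lambda_d(m,n)\leq C_d\,m^{1-\theta}n^{\theta}$.
\item For each $\varepsilon>0$ there is $m=m(d,\varepsilon)$ such that, for all large $n$, some polynomial curve $\gamma\colon[0,1]\to[0,1]^d$ of degree at most $n$ and order at most $m$ satisfies $L(\gamma)\geq n^{\theta-\varepsilon}$. For this curve,
\[
R_{p,q}(\gamma)\geq c_{d,p}\,n^{(\theta-\varepsilon)/q}\qquad(1\leq p,q<\infty).
\]
\end{enumerate}
\end{thm}

\begin{proof}
We begin with (2), where we may assume $\varepsilon<\theta$. Choose $\beta$ small and $K$ large so that
\begin{equation}\label{eq:choice}
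\frac{\theta(1-\beta)-(1-\sigma)}{1+\beta}>\theta-\varepsilon .
\end{equation}
The constants below depend on $d$, $\beta$ and $K$, but not on $k$. With $w$ as in Lemma~\ref{lem:w}, define
\begin{equation}\label{eq:polycurve}
\gamma_j(t)=\int_0^tw(s)^{j-1}\,ds,\qquad j=1,\dots,d .
\end{equation}
This is a polynomial curve of degree $\lesssim h^{-1-\beta}$. Its coordinates are nonnegative and bounded independently of $k$, so a fixed dilation places it in $[0,1]^d$.

We claim that its order is bounded independently of $k$. The curve satisfies~\eqref{eq:speed} for the gauge~\eqref{eq:gaugek} and the distinct exponents $\alpha_j=1+(j-1)\beta$. By Proposition~\ref{prop:cover} with $D=1$, it is enough to bound the number of zeros of $P\circ\gamma$ in one Whitney interval $W(t)$, where $P$ is a nonconstant affine function. By~\eqref{eq:w}, we have $|w'''|\lesssim\delta(t)^{\beta-3}$ on $W(t)$, and $|w''|\gtrsim\delta(t)^{\beta-2}$ at each critical point of $w$ in $W(t)$. Since $w''$ vanishes between any two critical points, these points are at distance $\gtrsim\delta(t)$ from each other. So $W(t)$ splits into a bounded number of intervals on which $w$ is strictly monotone. Now
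\[
(P\circ\gamma)'=Q(w),
\]
where $Q$ is a nonzero polynomial of degree at most $d-1$. By Rolle's theorem, $P\circ\gamma$ has at most $d$ zeros in each of these intervals. This proves the claim.

The determinant $\det(\gamma',\dots,\gamma^{(d)})$ is the Wronskian of $1,w,\dots,w^{d-1}$, which equals $(w')^{d(d-1)/2}\prod_{j=0}^{d-1}j!$. There are $K^k=h^{-\sigma}$ intervals of generation $k$, so~\eqref{eq:slope} gives
\begin{equation}\label{eq:length}
L(\gamma)\geq\int_0^1|w'|^\theta\,dt\gtrsim h^{-\sigma}\cdot h\cdot h^{(\beta-1)\theta}=h^{-(\theta(1-\beta)-(1-\sigma))} .
\end{equation}
Given a large $n$, we can choose $k$ so that $\deg\gamma\leq n$ and $h^{-1-\beta}\asymp n$. Then (2) follows from~\eqref{eq:choice}, \eqref{eq:length} and~\eqref{eq:knapp}.

We turn to (1). Let $\gamma\colon[0,1]\to[0,1]^d$ have degree at most $n$ and order at most $m$. Put $G_0=1$ and $G_j=|\gamma'\wedge\dots\wedge\gamma^{(j)}|$ for $1\le j\le d$. We may assume that $G_d\not\equiv0$, so that each $G_j$ has finitely many zeros. Away from them,
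\begin{equation}\label{eq:frenet}
G_d=G_1^{\,d}\prod_{j=1}^{d-1}\kappa_j^{\,d-j},\qquad\text{where }\kappa_j=\frac{G_{j-1}G_{j+1}}{G_j^2}.
\end{equation}
Each $\gamma_i$ takes each value in $[0,1]$ at most $m$ times. Hence $\int_0^1|\gamma_i'|\leq m$, and $\int_0^1G_1\leq dm$.

For $1\le j\le d-1$, let $\omega_j=\gamma'\wedge\dots\wedge\gamma^{(j)}/G_j$. The derivative of the numerator is $\gamma'\wedge\dots\wedge\gamma^{(j-1)}\wedge\gamma^{(j+1)}$, and its component orthogonal to $\omega_j$ has norm $G_{j-1}G_{j+1}/G_j$. Therefore $|\omega_j'|=\kappa_j$. Each coordinate of $\omega_j$ takes values in $[-1,1]$ and has the form $U/\sqrt V$, with polynomials $U$ and $V$ of degrees at most $dn$ and $2dn$. It is smooth and monotone between consecutive zeros of $V\cdot(2U'V-UV')$, and it is locally constant if this polynomial is zero. It follows that $\int_0^1\kappa_j\leq C_d\,n$.

Finally, $d+\sum_{j=1}^{d-1}(d-j)=N$ and $d/N=1-\theta$. So~\eqref{eq:frenet} and H\"older's inequality give
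\[
L(\gamma)=\int_0^1G_d^{1/N}\leq\Big(\int_0^1G_1\Big)^{d/N}\prod_{j=1}^{d-1}\Big(\int_0^1\kappa_j\Big)^{(d-j)/N}\leq C_d'\,m^{1-\theta}n^\theta .\qedhere
\]
\end{proof}

\subsection{A smooth counterexample of finite order}

We now join affine copies of the curves~\eqref{eq:polycurve}. The result is a counterpart of Sj\"olin's example that has finite order.

\begin{thm}\label{thm:smooth}
For each $d\geq2$ there is a $C^\infty$ curve $\Gamma\colon[0,1]\to\R^d$ of finite order, with $\Gamma_1(t)=t$, such that $R_{p,q}(\Gamma)=\infty$ whenever $1\leq q<\infty$ and $p'=Nq$.
\end{thm}

\begin{proof}
Fix $\beta$ and $K$ satisfying~\eqref{eq:choice} with $\varepsilon=\theta/2$, and restrict the curves~\eqref{eq:polycurve} to $[h/4,\,1-3h/4]$. By~\eqref{eq:slope}, we have $w'>0$ at both endpoints, and the lower bound~\eqref{eq:length} remains valid. Letting $k\to\infty$, we obtain polynomials $w_i$ and intervals $I_i$, $i\geq1$, with $w_i'>0$ at the endpoints of $I_i$. The corresponding arcs lie in a fixed bounded set, have order at most some $m$, and have affine lengths tending to infinity.

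Let $J_i=[4^{-i},2\cdot4^{-i}]$ and $S=(0,1]\setminus\bigcup_iJ_i$. Let $\lambda_i$ be the increasing affine map from $J_i$ onto $I_i$. Choose $u_0\in C^\infty[0,1]$ with $u_0'=0$ on each $J_i$ and $u_0'>0$ on $S$. Choose smooth functions $\eta_i$ with disjoint compact supports in $(0,1)$ and with $\eta_i=1$ near $J_i$. Put
\[
u=u_0+\sum_{i\geq1}b_i\,\eta_i\cdot(w_i\circ\lambda_i).
\]
We take the numbers $b_i>0$ so small that the following three conditions hold.
\begin{itemize}
\item The series converges in $C^\infty[0,1]$.
\item The sets $u(J_i)$ lie in pairwise disjoint intervals around the distinct values $u_0(J_i)$.
\item We have $u'>0$ on $S$.
\end{itemize}
The last condition can be met because $(w_i\circ\lambda_i)'>0$ near the endpoints of $J_i$, while $u_0'$ has a positive lower bound on the rest of $S\cap\operatorname{supp}\eta_i$. It follows that each real value is taken by $u$ in at most one of the intervals $J_i$, and at most twice in $S$.

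Define $\Gamma_j(t)=\int_0^tu^{j-1}$ for $j=1,\dots,d$. On $J_i$, the functions $1,u,\dots,u^{d-1}$ span the same space as the corresponding powers of $w_i\circ\lambda_i$. So $\Gamma|_{J_i}$ is, up to parametrization, the image of the $i$th arc under an invertible affine map. By affine invariance and~\eqref{eq:knapp}, we have $R_{p,q}(\Gamma)\geq R_{p,q}(\Gamma|_{J_i})\to\infty$.

It remains to bound the order. Let $P$ be a nonconstant affine function. Then $(P\circ\Gamma)'=Q(u)$, where $Q$ has at most $d-1$ real roots. So the zeros of this derivative in $(0,1]$ are contained in at most $d-1$ of the intervals $J_i$, together with at most $2(d-1)$ further points. Each of these $J_i$ contains at most $m$ zeros of $P\circ\Gamma$. The rest of $[0,1]$ is covered by at most $3d-2$ closed intervals on which $P\circ\Gamma$ is strictly monotone. Hence $\Gamma$ has order at most $(d-1)m+3d-2$.
\end{proof}

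\begin{remark}
The orders produced by our proofs are large, and we do not determine the least order for which the restriction estimate fails. B\'ar\'any, Matou\v sek and P\'or~\cite{BMP} proved that a curve in $\R^d$ of order at most $d+1$ can be cut into arcs of order at most $d$, whose number is bounded in terms of $d$. Together with Sj\"olin's theorem, this shows that for $d=2$ and $p<4/3$ the least such order is at least $4$.
\end{remark}

\subsection{Lattice points}

By a theorem of Jarn\'ik~\cite{Ja}, a strictly convex arc in the unit square contains $O(n^{2/3})$ points of $\frac1n\Z^2$. A curve of order $m$ in $[0,1]^d$ contains at most $m(n+1)$ points of $\frac1n\Z^d$, since these lie on $n+1$ parallel hyperplanes. The curves~\eqref{eq:cantorcurve} show that no smaller power of $n$ is valid for all $m$.

\begin{prop}\label{prop:lattice}
For all $d\geq2$ and $\varepsilon>0$, there is a $C^1$ curve of finite order in $[0,1]^d$ that contains at least $n^{1-\varepsilon}$ points of $\frac1n\Z^d$ for infinitely many $n$.
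\end{prop}

\begin{proof}
Define $\alpha_j$ by $B^{\alpha_j}=jB$. Then $1=\alpha_1<\dots<\alpha_d$, so $\gamma^\alpha$ has finite order by Lemma~\ref{lem:cantorcurve}. By scaling, $\gamma_j^\alpha$ increases by $(jB)^{-i}\gamma_j^\alpha(1)$ over each interval of generation $i$, and by $(jB)^{-i}c_j$ over each gap of length $B^{-i}$, where $c_j>0$ is a constant. Divide the $j$th coordinate by $\gamma^\alpha_j(1)+c_j$. The resulting curve $\gamma$ lies in $[0,1]^d$ and satisfies
\[
\gamma_j\Big(\sum_{i=1}^k2e_iB^{-i}\Big)=\sum_{i=1}^ke_i\,(jB)^{-i},\qquad e_1,\dots,e_k\in\{0,\dots,K-1\}.
\]
For $n=(d!\,B)^k$, this gives $K^k$ distinct points of $\frac1n\Z^d$. It remains to choose $K$ so large that $K\geq(d!\,(2K-1))^{1-\varepsilon}$.
\end{proof}

\end{document}
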